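\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
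\newcommand{\cT}{\mathcal T}
\newcommand{\fm}{\mathfrak m}
\newcommand{\hS}{\widehat S}
\newcommand{\hB}{\widehat B}
\newcommand{\hY}{\widehat Y}
\newcommand{\hcR}{\widehat{\mathcal R}}
\newcommand{\hcS}{\widehat{\mathcal S}}
\newcommand{\defi}[1]{\textsf{#1}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\dv}{div}

\title[A Nullstellensatz for all varieties]{A Nullstellensatz for all varieties:\\ coaffine Cox rings and pairs of gradings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the ideal-variety correspondence of Berkesch--Erman--Favero from semiprojective toric varieties to all varieties, even those without nontrivial line bundles. For a normal variety, it holds for a canonical subring of the Cox ring, which need not be Noetherian. For any variety, we also construct a finitely generated ring with two $\ZZ$-gradings such that the ideals homogeneous for both classify the closed subschemes. The number two is optimal, and we determine exactly when a single grading by an abelian group suffices.
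\end{abstract}

\maketitle
\refstepcounter{section}

\noindent
The homogeneous Nullstellensatz encodes the closed subsets of projective space as ideals in a graded ring. Cox found such an encoding for every simplicial toric variety $X$, using the $\Cl(X)$-graded ring $S$ that now bears his name and its irrelevant ideal $B$ \cite[Proposition~2.4]{Cox95}. Berkesch, Erman, and Favero recently treated nonsimplicial fans by passing to the subring $\check S\subseteq S$ of $\QQ$-Cartier degrees and the ideal $\check B=B\cap\check S$.

\begin{theorem}[{\cite[Theorem A]{BEF26}}]\label{thm:BEF}
The closed subsets of a \textbf{semiprojective toric} variety correspond bijectively to the radical homogeneous ideals of $\check S$ contained in $\check B$.
\end{theorem}

Results of this kind depend on a supply of line bundles. A variety is \defi{divisorial} if it is covered by affine open sets that are complements of effective Cartier divisors \cite{Bor63}. Homogeneous coordinates on divisorial toric varieties go back to Kajiwara \cite{Kaj98}, and A'Campo-Neuen, Hausen, and Schr\"oer showed that a toric quotient presentation is geometric exactly when its degrees are $\QQ$-Cartier \cite[Section 3]{AHS02}. Hausen \cite{Hau02} and Brenner--Schr\"oer \cite{BS03} realized divisorial varieties and schemes as geometric torus quotients of quasi-affine ones. Outside the divisorial class, $\check S$ may carry no information at all.

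\begin{example}\label{ex:cube}
Following Fulton \cite{Ful93}, take the fan over the faces of the cube with vertices $(\pm1,\pm1,\pm1)$, and move $(1,1,1)$ to $(1,2,3)$. Up to a linear function, a support function has the same value $c$ at the seven unmoved vertices. Its value at $(1,2,3)$ must then be both $c$ and $2c$, so $c=0$. The resulting complete toric threefold has $\Pic(X)=0$, and hence $\check S=\CC$ and $\check B=0$.
\end{example}

We remove both hypotheses from Theorem~\ref{thm:BEF}, in two different ways. The first retains just one feature of an effective $\QQ$-Cartier divisor: its complement is locally affine.

\begin{defn}\label{def:coaffine}
Let $X$ be a normal variety with Cox ring $S$. An effective Weil divisor $D$ is \defi{coaffine} if the inclusion $X-\Supp D\to X$ is an affine morphism.\footnote{The word is borrowed from Brenner \cite{Bre03}, who uses it for a related condition on divisor classes.} For $d\in\Cl(X)$, set
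\begin{align*}
\hS_d&=\{0\}\cup\{0\neq f\in S_d\mid \dv(f)\text{ is coaffine}\},\\
\hB_d&=\{0\}\cup\{0\neq f\in S_d\mid X-\Supp\dv(f)\text{ is affine}\}.
\end{align*}
We will see that these sets are vector spaces. The \defi{coaffine Cox ring} is $\hS=\bigoplus_d\hS_d$, and its \defi{irrelevant ideal} is $\hB=\bigoplus_d\hB_d$.
\end{defn}

There are inclusions $\check S\subseteq\hS\subseteq S$, which are equalities when $X$ is $\QQ$-factorial. We do not assume that $\Cl(X)$ or $S$ is finitely generated.

\begin{mainthm}[Ideal-Variety Correspondence]\label{thm:A}
Let $X$ be any normal variety, for instance any toric variety. Then $\hS$ is a graded subring of $S$, we have $\hB=B\cap\hS$, and the closed subsets of $X$ correspond bijectively to the radical homogeneous ideals $I\subseteq\hB\subseteq\hS$. Moreover, $\Spec(\hS)-V(\hB)\to X$ is a geometric quotient.
\end{mainthm}

The ring $\hS$ is the largest subring of $S$ with this property (Remark~\ref{rem:largest}). In the toric case it has a monomial basis that can be read off from the fan (Proposition~\ref{prop:toric}).

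\begin{example}
In Example~\ref{ex:cube}, the variables of $S$ are indexed by the vertices of the cube. A monomial lies in $\hS$ exactly when the variables that it omits form a face of the cube, possibly empty or improper, or a pair of opposite vertices. It lies in $\hB$ exactly when they form a face other than the whole cube.
\end{example}

Theorem~\ref{thm:A} leaves two things to be desired. The ring $\hS$ is not Noetherian unless $X$ is $\QQ$-factorial, and subschemes are not classified. Both defects disappear if we use two gradings that are not required to commute.

\begin{defn}
A \defi{doubly graded ring} is a ring with two $\ZZ$-gradings $R=\bigoplus_n R_n=\bigoplus_n R'_n$, with no compatibility imposed between them. A \defi{doubly graded module} is an $R$-module with a grading over each of these graded rings. An ideal or submodule is \defi{doubly homogeneous} if it is homogeneous for both gradings.
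\end{defn}

\begin{example}
Let $R=\CC[a,b,c,d]/\langle ad-bc-1\rangle$. Give $a,c$ degree $1$ in both gradings. Give $b,d$ degree $-1$ in the first, and give $b+a,\,d+c$ degree $-1$ in the second. The two corresponding tori generate a Borel subgroup of $\mathrm{SL}_2$, so the doubly homogeneous ideals classify the closed subschemes of $\PP^1$.
\end{example}

Every variety has a description of this form.

\begin{mainthm}[Ideal-Subscheme Correspondence]\label{thm:B}
Let $X$ be any variety, or more generally a scheme of finite type over $\CC$ with affine diagonal. There are a finitely generated doubly graded $\CC$-algebra $R$ and a smooth surjection $\pi\colon\Spec(R)\to X$, invariant under both $\CC^*$-actions, with the following properties.
\begin{enumerate}
\item Pullback is a bijection from the closed subschemes of $X$ to the doubly homogeneous ideals of $R$. Reduced subschemes correspond to radical ideals, and integral subschemes to prime ideals.
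\item Pullback is a fully faithful functor from quasi-coherent sheaves on $X$ to doubly graded $R$-modules. It identifies quasi-coherent subsheaves with doubly homogeneous submodules.
\item The fibers of $\pi$ on $\CC$-points are the orbits of the group generated by the two copies of $\CC^*$, and $\cO_X$ is the sheaf of invariant functions.
\end{enumerate}
\end{mainthm}

No irrelevant ideal and no stack is needed here. The ring $R$ depends on choices, and we do not claim that the group in (3) is algebraic. Presentations as free quotients by algebraic groups are governed by the resolution property \cite{Tot04}, which plays no role in our proof.

To explain why these theorems are sharp, we make precise what a single grading can provide.

\begin{defn}\label{def:presentation}
Let $\Lambda$ be an abelian group. A \defi{graded presentation} of a scheme $X$ consists of a $\Lambda$-graded ring $R$, a radical homogeneous ideal $B\subseteq R$, a $\Lambda$-graded quasi-coherent algebra $\cR$ with $\cR_0=\cO_X$, and a graded homomorphism $R\to\Gamma(X,\cR)$ that identifies $Y=\Spec_X(\cR)$ with $\Spec(R)-V(B)$. Write $\pi\colon Y\to X$ for the projection. The presentation \defi{satisfies the Nullstellensatz} if
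\[
I\longmapsto V_X(I):=\pi(V(I)\cap Y)
\]
is a bijection from the radical homogeneous ideals $I\subseteq B$ to the closed subsets of $X$.
\end{defn}

This is the correspondence meant in Theorems~\ref{thm:BEF} and~\ref{thm:A}.

\begin{mainthm}\label{thm:C}
\leavevmode
\begin{enumerate}
\item A quasi-compact, quasi-separated scheme has a graded presentation satisfying the Nullstellensatz if and only if its diagonal is affine.
\item For a variety $X$, the following are equivalent.
\begin{enumerate}
\item The variety $X$ is divisorial.
\item Some graded presentation with $R$ finitely generated satisfies the Nullstellensatz.
\item Some graded presentation with $R$ Noetherian satisfies the Nullstellensatz.
\item In some graded presentation, every homogeneous quasi-coherent ideal of $\cR$ is extended from $\cO_X$.
\end{enumerate}
\item The conclusion of Theorem~\ref{thm:BEF} holds for a normal variety if and only if it is divisorial.
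\end{enumerate}
\end{mainthm}

Commuting $\ZZ$-gradings combine into one $\ZZ^r$-grading. So when $X$ is not divisorial, no number of commuting gradings can replace the two in Theorem~\ref{thm:B}, even with an irrelevant ideal, and no Noetherian ring can replace $\hS$ in Theorem~\ref{thm:A}. The equivalence of (a) and (b) is in substance due to \cite{Hau02,BS03}, and for toric varieties the sufficiency in (3) can also be deduced from \cite{AHS02}. Part (3) contains Theorem~\ref{thm:BEF}, since quasi-projective varieties are divisorial.

Finally, the construction behind Theorem~\ref{thm:A} is functorial. It yields a diagram of geometric quotients over the whole GKZ fan, walls included (Corollary~\ref{cor:GKZ}).

\subsection*{Conventions}
A variety is an integral separated scheme of finite type over $\CC$. For a $\Lambda$-graded ring, we always assume that $\Lambda$ is torsion-free or that the ring is a $\CC$-algebra. In either case, radicals of homogeneous ideals are homogeneous.

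\subsection*{Outline}
Section~\ref{sec:vertical} shows how to turn a good quotient by a diagonalizable group into a geometric one. Section~\ref{sec:cox} applies this to Cox rings and proves Theorem~\ref{thm:A}. Section~\ref{sec:two}, which can be read on its own, proves Theorem~\ref{thm:B}. Theorem~\ref{thm:C} is proved in Section~\ref{sec:range}, and Section~\ref{sec:GKZ} treats variation of quotients.

\section{Vertical sections and geometric quotients}\label{sec:vertical}

Throughout this section, $X$ is a quasi-compact, quasi-separated scheme, $\cR$ is a $\Lambda$-graded quasi-coherent algebra with $\cR_0=\cO_X$, and $\pi\colon Y=\Spec_X(\cR)\to X$ is the projection. The fiber over $x\in X$ is the spectrum of $\cR(x)=\cR_x/\fm_x\cR_x$. This ring equals $\kappa(x)$ in degree zero, so $\pi$ is surjective. We call $\pi$ a \defi{geometric quotient} if it identifies $X(k)$ with $Y(k)/\Hom(\Lambda,k^*)$ for every algebraically closed field $k$.

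For a homogeneous section $f$ over an open set $U$, let $X_f$ be the set of $x\in U$ such that $f$ is a unit in $\cR(x)$. Equivalently, $fg$ is a unit of $\cO_{X,x}$ for some germ $g$ of the opposite degree. Thus $X_f$ is open, and $f$ is invertible over it. We write $Y_f$ for the nonvanishing locus of $f$ in $\pi^{-1}(U)$.

\begin{defn}
A homogeneous section $f$ over $U$ is \defi{vertical} if $Y_f=\pi^{-1}(X_f)$, that is, if $f$ is a unit or nilpotent in $\cR(x)$ for each $x\in U$. The algebra $\cR$ is \defi{geometric} if all of its homogeneous local sections are vertical.
\end{defn}

\begin{lemma}\label{lem:affine}
A quasi-compact open set $U\subseteq X$ is affine if and only if $\pi^{-1}(U)$ is affine.
\end{lemma}
\begin{proof}
One direction holds because $\pi$ is affine. For the other, every quasi-coherent sheaf $\cG$ on $U$ is a direct summand of $\pi_*\pi^*\cG$. It therefore has no higher cohomology, and Serre's criterion applies.
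\end{proof}

\begin{lemma}\label{lem:presentation}
Let $f_1,\dots,f_r\in R=\Gamma(X,\cR)$ be vertical sections such that the $X_{f_i}$ are affine and cover $X$. Then $R$ and $B=\sqrt{\langle f_1,\dots,f_r\rangle}$ form a graded presentation of $X$. A vertical section $g\in R$ lies in $B$ if and only if $X_g$ is affine.
\end{lemma}
\begin{proof}
Since $Y$ is quasi-compact and quasi-separated, $\Gamma(Y_g,\cO_Y)=R[g^{-1}]$. By Lemma~\ref{lem:affine}, $X_g$ is therefore affine exactly when $Y_g\to\Spec(R[g^{-1}])$ is an isomorphism. Taking $g=f_i$ shows that $Y\to\Spec(R)$ is an open immersion with image $\Spec(R)-V(B)$. For general $g$, the condition now says that $\Spec(R[g^{-1}])$ misses $V(B)$, which means that $g\in B$.
\end{proof}

\begin{prop}\label{prop:criterion}
A graded presentation satisfies the Nullstellensatz if and only if $\cR$ is geometric. In that case, $\pi$ is a geometric quotient.
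\end{prop}
\begin{proof}
Because $\cR(x)_0$ is a field, homogeneous elements generate the unit ideal of $\cR(x)$ only if one of them is a unit. Hence, for a homogeneous ideal $I\subseteq R$,
\begin{equation}\label{eq:VX}
V_X(I)=X-\bigcup_{f\in I\text{ homogeneous}}X_f,
\end{equation}
and this set is closed. Given a closed set $Z\subseteq X$, the elements of $B$ vanishing on $\pi^{-1}(Z)$ form a radical homogeneous ideal $I$ with $V_X(I)=Z$. So only injectivity is in question.

Suppose that $\cR$ is geometric. Then $V(I)\cap Y=\pi^{-1}(V_X(I))$ by \eqref{eq:VX}. If $I\subseteq B$ is radical, it is determined by $V(I)=(V(I)\cap Y)\cup V(B)$, and hence by $V_X(I)$.

Conversely, assume the Nullstellensatz, and let $f\in\cR(x)$ be a homogeneous nonunit. Let $I$ and $I'$ consist of the elements of $B$ whose images in $\cR(x)$ lie in $\sqrt{\langle f\rangle}$ and $\sqrt{0}$, respectively. These radical homogeneous ideals cut out the closures in $Y$ of the nonempty sets $V(f)\subseteq\pi^{-1}(x)$ and $\pi^{-1}(x)$. Thus $V_X(I)=\overline{\{x\}}=V_X(I')$, and so $I=I'$. Intersecting the two closures with the fiber gives $V(f)=\pi^{-1}(x)$. Hence $f$ is nilpotent, and $\cR$ is geometric.

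For the last claim, fix a $k$-point of $X$ lying over $x$, and let $F=\cR(x)_{\mathrm{red}}$. Every nonzero homogeneous element of $F$ is a unit. So $F\otimes_{\kappa(x)}k$ has one-dimensional components indexed by a subgroup $\Lambda'\subseteq\Lambda$, and its homogeneous units form an extension of $\Lambda'$ by $k^*$. As $k^*$ is divisible, this extension splits and $\Hom(\Lambda,k^*)\to\Hom(\Lambda',k^*)$ is onto. The $k$-points of the fiber are therefore those of $\Spec(k[\Lambda'])$, and they form a single orbit.
\end{proof}

The next result is the key to Theorem~\ref{thm:A}.

\begin{prop}\label{prop:hat}
The vertical sections of degree $d$ form a quasi-coherent submodule $\hcR_d\subseteq\cR_d$. The sum $\hcR=\bigoplus_d\hcR_d$ is the largest geometric graded subalgebra of $\cR$. For a vertical section $f$, the set $X_f$ is the same for $\hcR$ as for $\cR$.
\end{prop}
\begin{proof}
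We may assume that $X=\Spec(R_0)$ and $Y=\Spec(R)$. Let $J_d=\sum_{n>0}R_{nd}R_{-nd}\subseteq R_0$, and take $f\in R_d$. If $x\notin V(J_d)$, then $\cR(x)$ has a unit $u$ of some degree $nd$ with $n>0$. In this fiber $f^n\in\kappa(x)u$, so $f$ is a unit or nilpotent. If $x\in V(J_d)$, then $\cR(x)$ has no unit of degree $d$. Thus $f$ is vertical exactly when it vanishes on $\pi^{-1}(V(J_d))$, that is,
\[
\hcR_d(X)=R_d\cap\sqrt{J_dR}.
\]
This is a submodule whose formation commutes with localization. Products of vertical sections are vertical, so $\hcR$ is a quasi-coherent subalgebra with $\hcR_0=\cO_X$.

To see that $\hcR$ is geometric, let $f\in R_d$ be vertical. Over $X_f$, the section $f^{-1}$ is vertical, so $f$ is a unit of $\hcR$ there. Let $J$ be the ideal of $X-X_f$. Then $f\in\sqrt{JR}$, so $f^n=\sum a_ig_i$ for some $n>0$, $a_i\in J$, and $g_i\in R_{nd}$. Each product $fg_i$ is vertical: over $X_f$ it is a regular function times the unit $f^{n+1}$, and on every other fiber it is nilpotent. Hence
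\[
f^{n+1}=\sum a_i\,(fg_i)\in J\,\hcR(X).
\]
So $f$ is nilpotent in $\hcR(x)$ for all $x\notin X_f$. This shows that $\hcR$ is geometric and that $X_f$ is unchanged.

Finally, ring homomorphisms preserve units and nilpotents. The homogeneous sections of any geometric subalgebra are therefore vertical in $\cR$.
\end{proof}

\section{The coaffine Cox ring}\label{sec:cox}

Let $X$ be a normal variety. We recall the Cox sheaf $\cS$ in a form that needs no finiteness assumption; compare \cite[Section 1.4]{ADHL15}. The group of principal divisors is free, so there is a homomorphism $E\mapsto\chi_E$ from it to $\CC(X)^*$ such that $\chi_E$ has divisor $E$. Fix such a homomorphism, and pick a divisor $D_d$ in each class $d$, with $D_0=0$. Set $\cS_d=\cO_X(D_d)$, and define the product of $f\in\cS_d$ and $g\in\cS_e$ to be $fg\chi_{D_d+D_e-D_{d+e}}$. Then $S=\Gamma(X,\cS)$. If $X$ has only constant units, the choices do not affect the result up to isomorphism.

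A nonzero homogeneous section $f$ over $U$ has an effective divisor of zeros $\dv(f)$, and every effective divisor on $U$ arises in this way. These divisors add under multiplication, so $X_f=U-\Supp\dv(f)$.

\begin{lemma}\label{lem:coaffine}
A nonzero homogeneous section $f$ of $\cS$ is vertical if and only if $\dv(f)$ is coaffine.
\end{lemma}
\begin{proof}
Both conditions are local, so assume that $X=\Spec(A)$. Let $J\subseteq A$ be the ideal of $\Supp\dv(f)$. By normality,
\[
S[f^{-1}]_0=\bigcup_{n\geq0}\Gamma\big(X,\cO_X(n\dv(f))\big)=\Gamma(X_f,\cO_X).
\]
Now $f$ is vertical exactly when $f\in\sqrt{JS}$, that is, when $J$ generates the unit ideal of $S[f^{-1}]$. Taking degree zero parts, this says that $J$ generates the unit ideal of $\Gamma(X_f,\cO_X)$. The scheme $X_f$ is the union of the affine sets $\Spec(A[a^{-1}])$ for $a\in J$. So the last condition holds exactly when $X_f$ is affine \cite[Exercise II.2.17]{Har77}.
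\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Lemma~\ref{lem:coaffine} and Proposition~\ref{prop:hat}, $\hS=\Gamma(X,\hcS)$ is a graded subring of $S$, and $\hcS$ is geometric. Cover $X$ by finitely many nonempty affine open sets. Their complements are empty or of pure codimension one, so these sets have the form $X_{f_i}$ with $f_i\in S$ homogeneous. Since $X$ is separated, each $\dv(f_i)$ is coaffine.

Apply Lemma~\ref{lem:presentation} to both $\cS$ and $\hcS$. For $\cS$ it gives the usual irrelevant ideal $B$. For $\hcS$ it gives a graded presentation whose irrelevant ideal has as its homogeneous elements the $g\in\hS$ with $X_g$ affine. This ideal is $\hB$, and it equals $B\cap\hS$ by the same lemma. Proposition~\ref{prop:criterion} completes the proof.
\end{proof}

\begin{remark}\label{rem:largest}
If a graded subalgebra of $\cS$ belongs to a graded presentation satisfying the Nullstellensatz, then it lies in $\hcS$, by Propositions~\ref{prop:criterion} and~\ref{prop:hat}. Its global sections thus lie in $\hS$.
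\end{remark}

\begin{prop}\label{prop:toric}
Let $X$ be a toric variety without torus factors, with fan $\Sigma$ and Cox ring $S=\CC[x_\rho\mid\rho\in\Sigma(1)]$. For a monomial $x^a$, let $Z(a)=\{\rho\mid a_\rho=0\}$.
\begin{enumerate}
\item The ring $\hS$ is spanned by the $x^a$ such that, for every $\sigma\in\Sigma$, the set $Z(a)\cap\sigma(1)$ is the set of rays of a face of $\sigma$.
\item The ideal $\hB$ is spanned by the $x^a$ such that $Z(a)=\sigma(1)$ for some $\sigma\in\Sigma$.
\end{enumerate}
\end{prop}
\begin{proof}
Rescaling the variables moves divisors by automorphisms of $X$. It thus preserves the vector spaces $\hS$ and $\hB$, which are consequently spanned by monomials. The open set $X_{x^a}\cap U_\sigma$ is toric, and its fan consists of the faces of $\sigma$ with all rays in $Z(a)$. It is affine exactly when this fan has a unique maximal cone. Such a cone must contain every ray of $Z(a)\cap\sigma(1)$, which gives (1). The same argument for $X_{x^a}$ gives (2).
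\end{proof}

\begin{example}
For the cone over a square, $S=\CC[a,b,c,d]$ with degrees $1,-1,-1,1$. Here $\hS=\CC+\langle ab,ac,bd,cd\rangle$. The fiber of $\Spec(S)\to X$ over the singular point is a union of two planes, and $\Spec(\hS)$ is obtained by pinching it to a point in the sense of \cite{Fer03}. All other fibers are unchanged.
\end{example}

\section{The Nullstellensatz for two gradings}\label{sec:two}

Let $X$ be as in Theorem~\ref{thm:B}, and fix an affine open cover $U_1,\dots,U_r$. The intersections $U_i\cap U_j$ are affine. We first construct the ring $R$ with its first grading. The second grading will be the image of the first under an automorphism.

\begin{lemma}\label{lem:charts}
There are a finitely generated $\ZZ$-graded $\CC$-algebra $R$, an invariant morphism $\pi\colon Y=\Spec(R)\to X$, and elements $t_1,\dots,t_r\in R_1$ generating the unit ideal, with the following properties.
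\begin{enumerate}
\item The open set $Y_{t_i}$ maps to $U_i$, and $R[t_i^{-1}]=\cO_X(U_i)[t_i^{\pm1},v_{i1},\dots,v_{im}]$, where $t_i$ and the $v_{il}$ are independent variables and $\deg(v_{il})=0$.
\item The map $Y_{t_it_j}\to U_i\cap U_j$ is surjective for all $i,j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\cI_n$ be the ideal sheaf of $X-U_n$, and let $\cF=\cI_1\oplus\dots\oplus\cI_r$. For each $i$, choose a surjection
\[
p_i\colon\cO_{U_i}^{a_i}\to\cF|_{U_i}
\]
that is a direct sum of surjections from free modules onto the summands. For the summand $\cI_i|_{U_i}=\cO_{U_i}$ we use the identity map, placed in the first coordinate. Since $U_i\cap U_n$ is affine, there is a matrix $c_{in}$ over it with $p_ic_{in}=p_n$. We take $c_{ii}=\mathrm{id}$.

For a coherent ideal $\cI$ and a coherent sheaf $\cG$ on a Noetherian scheme, Deligne's formula identifies $\varinjlim_N\Hom(\cI^N,\cG)$ with the sections of $\cG$ off $V(\cI)$ \cite[Tag 01YB]{Stacks}. So for $N$ large, $p_n$ and $c_{in}$ extend to maps
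\[
P_n\colon(\cI_n^N)^{\oplus a_n}\to\cF\ \text{ on }X,
\qquad
C_{in}\colon(\cI_n^N)^{\oplus a_n}\to\cO^{a_i}\ \text{ on }U_i.
\]
By the same formula, after increasing $N$ we have
\begin{equation}\label{eq:lift}
p_iC_{in}=P_n\quad\text{and}\quad C_{ii}=\mathrm{id}\qquad\text{on }U_i.
\end{equation}

We define $Y$ by its functor of points. A point of $Y$ over $h\colon T\to X$ consists of a section $f=(f_1,\dots,f_r)$ of the module $h^*\cF$, vectors $y_n\in\Gamma(T,\cO_T)^{a_n}$, and functions $w_n\in\Gamma(T,\cO_T)$, for $1\le n\le r$, such that
\begin{equation}\label{eq:Y}
f=\sum_{n=1}^rP_n(f_n^Ny_n)
\qquad\text{and}\qquad
\sum_{n=1}^rt_nw_n=1.
\end{equation}
Here $f_n^N$ is the image of $f_n^{\otimes N}$ in $h^*(\cI_n^N)$, and $t_n$ is the image of $f_n$ under $h^*\cI_n\to\cO_T$. The second equation is the one from Jouanolou's trick \cite{Jou73}. This functor is a Zariski sheaf, and it is covered by the open subfunctors $Y_{t_i}$ on which $t_i$ is invertible.

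We show that $Y_{t_i}$ is representable. If $t_i$ is invertible, then $h$ factors through $U_i$ and $f_i=t_i$. Set
\begin{equation}\label{eq:z}
z=\sum_nC_{in}(f_n^Ny_n)=t_i^Ny_i+\sum_{n\neq i}C_{in}(f_n^Ny_n)\ \in\Gamma(T,\cO_T)^{a_i}.
\end{equation}
By \eqref{eq:lift}, the first equation of \eqref{eq:Y} says precisely that $f=p_i(z)$. In particular, the first coordinate of $z$ is $z_1=t_i$.

Conversely, suppose we are given $h\colon T\to U_i$, a vector $z$ with $z_1$ invertible, and arbitrary $y_n,w_n$ for $n\neq i$. Put $f=p_i(z)$, so that $t_i=z_1$. There is a unique $y_i$ satisfying \eqref{eq:z}, and a unique $w_i$ with $\sum t_nw_n=1$. The resulting tuple satisfies \eqref{eq:Y}. These two constructions are mutually inverse. Hence $Y_{t_i}$ is the spectrum of
\begin{equation}\label{eq:chart}
\cO_X(U_i)\big[z_1^{\pm1},z_2,\dots,z_{a_i},\ (y_n,w_n)_{n\neq i}\big].
\end{equation}
It follows that $Y$ is a scheme of finite type. It is affine because the $Y_{t_i}$ are affine and the $t_i$ generate the unit ideal \cite[Exercise II.2.17]{Har77}.

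The action $\lambda\cdot(f,y,w)=(\lambda f,\lambda^{1-N}y,\lambda^{-1}w)$ preserves \eqref{eq:Y}. It defines a grading in which $z,y,w$ have degrees $1,1-N,-1$. Multiplying each variable of \eqref{eq:chart} other than $z_1=t_i$ by a suitable power of $t_i$ gives (1). In the chart \eqref{eq:chart}, the function $t_j$ is a linear form in $z$ whose coefficients generate $\cI_j(U_i)$. It is thus nonzero on the fiber over each point of $U_i\cap U_j$, which gives (2).
\end{proof}

By the lemma, $\pi$ is smooth and surjective. Each fiber is covered by irreducible open sets that meet pairwise, so it is irreducible. Since $X$ has affine diagonal, $\pi$ is affine, and $\cR=\pi_*\cO_Y$ is a graded $\cO_X$-algebra of finite type. In contrast with Section~\ref{sec:vertical}, $\cR_0$ may be larger than $\cO_X$.

Next we extend the coordinate vector fields of the charts to $Y$. This way of obtaining additive group actions from cylinders is taken from \cite{KPZ11} and \cite[Section 3]{APS14}.

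\begin{lemma}\label{lem:lnd}
For all sufficiently large $e$, the derivation $t_i^e\,\partial/\partial v_{il}$ of $\cR[t_i^{-1}]$ is the localization of a locally nilpotent $\cO_X$-linear derivation of $\cR$ that is homogeneous of degree $e$.
\end{lemma}
\begin{proof}
Write $t=t_i$ and $D=\partial/\partial v_{il}$. Choose $k$ such that $t^k$ kills the kernel of $\cR\to\cR[t^{-1}]$. Then the ideal $t^k\cR$ injects into $\cR[t^{-1}]$. Choose finitely many algebra generators of $\cR$ over each $U_j$. For large $e$, the derivation $t^eD$ sends these generators, and hence all of $\cR$, into the image of $t^k\cR$. It therefore lifts uniquely to an $\cO_X$-linear derivation $\partial\colon\cR\to t^k\cR$, which has degree $e$. Since $Dt=0$, for a local section $g$ the image of $\partial^ng\in t^k\cR$ is $t^{ne}D^ng$. This vanishes for large $n$, and hence so does $\partial^ng$.
\end{proof}

Number the pairs $(i,l)$ by $\alpha=1,\dots,s$, and fix a large integer $W\geq s$. Let $\partial_\alpha$ be the derivation from Lemma~\ref{lem:lnd} of degree $e_\alpha=W+\alpha$. Define an automorphism of the $\cO_X$-algebra $\cR$ and the \defi{second grading} by
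\[
\phi=\exp(\partial_1)\circ\dots\circ\exp(\partial_s),
\qquad
\cR'_n=\phi(\cR_n).
\]
Both gradings are $\cO_X$-linear, so $\pi$ is invariant under both $\CC^*$-actions. For a quasi-coherent sheaf $\cG$ on $X$, the module
\[
M_\cG=\Gamma(Y,\pi^*\cG)=\Gamma(X,\cR\otimes\cG)
\]
is doubly graded, and $\phi$ and the $\partial_\alpha$ act on it through the factor $\cR$. The degrees $e_\alpha$ were chosen so that each $\partial_\alpha$ can be recovered from the two gradings.

\begin{lemma}\label{lem:recover}
A doubly homogeneous submodule $L\subseteq M_\cG$ is stable under every $\partial_\alpha$.
\end{lemma}
\begin{proof}
Let $E$ be the operator that multiplies by $n$ in degree $n$ of the first grading. The corresponding operator for the second grading is $E'=\phi E\phi^{-1}$, and it preserves $L$.

Measure degrees in the first grading, and write $\equiv$ for equality up to terms that raise degrees by more than $2W$. Any product of two or more of the $\partial_\alpha$ is such a term, so $\phi^{\pm1}\equiv1\pm\sum_\alpha\partial_\alpha$. Since $[E,\partial_\alpha]=e_\alpha\partial_\alpha$, we obtain
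\[
E'\equiv E-\sum_{\alpha=1}^se_\alpha\partial_\alpha.
\]
The $e_\alpha$ are distinct, positive, and at most $2W$. Thus if $g\in L$ has degree $n$, the component of $E'g$ in degree $n+e_\alpha$ is $-e_\alpha\partial_\alpha g$. This component lies in $L$, because $L$ is homogeneous for the first grading.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We begin with (2). A quasi-coherent subsheaf of $\cG$ pulls back to a doubly homogeneous submodule of $M_\cG$, and distinct subsheaves have distinct pullbacks by faithful flatness. Conversely, let $L\subseteq M_\cG$ be doubly homogeneous. By Lemma~\ref{lem:recover}, the homogeneous submodule
\[
L[t_i^{-1}]\subseteq\cG(U_i)[t_i^{\pm1},v_{i1},\dots,v_{im}]
\]
is stable under all the $\partial/\partial v_{il}$. It is generated by its elements of degree zero, which are polynomials $\sum_ag_av^a$ with $g_a\in\cG(U_i)$. Applying $(\partial/\partial v)^a$ for an exponent $a$ of maximal total degree shows that $g_a\in L[t_i^{-1}]$. After subtracting $g_av^a$ and repeating, we find that every coefficient lies in $L[t_i^{-1}]$. Thus $L[t_i^{-1}]$ is extended from a submodule $L_i\subseteq\cG(U_i)$.

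The subsheaves defined by $L_i$ and $L_j$ have the same pullback to $Y_{t_it_j}$, which is faithfully flat over $U_i\cap U_j$ by Lemma~\ref{lem:charts}. So they agree on $U_i\cap U_j$. They glue to a subsheaf of $\cG$ whose pullback agrees with $L$ on every $Y_{t_i}$, and hence equals $L$.

The functor $\cG\mapsto M_\cG$ is faithful by faithful flatness. Let $M_\cG\to M_{\cG'}$ be a homomorphism that preserves both gradings. Its graph is doubly homogeneous, so it comes from a subsheaf of $\cG\oplus\cG'$. This subsheaf projects isomorphically to $\cG$, since it does so after pullback. It is therefore the graph of a map $\cG\to\cG'$ inducing the given one. This proves (2).

The bijection in (1) is the case $\cG=\cO_X$. As $\pi$ is smooth and surjective with irreducible fibers, a closed subscheme is reduced, or irreducible, exactly when its preimage is.

For (3), let $j\colon U\to X$ be an affine open set, so that $M_{j_*\cO_U}=\cR(U)$. The invariant elements of $\cR(U)$ correspond to the module maps $R\to\cR(U)$ that preserve both gradings. By (2), these are given by $\Hom(\cO_X,j_*\cO_U)=\cO_X(U)$.

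The claim about orbits follows by a standard argument; compare \cite[Section 1]{AFKKZ13}. Let $H_1,H_2$ be the two copies of $\CC^*$, and let $y\in Y(\CC)$. The sets $(H_1H_2)^ky$ are irreducible and constructible, and they increase with $k$. Their closures stabilize at a closed set $\Omega$ that is preserved by $H_1$ and $H_2$ and lies in the fiber through $y$. By (1), $\Omega$ is this entire fiber. So every orbit contains a dense open subset of its fiber, and two orbits in the same fiber coincide.
\end{proof}

\section{The range of a single grading}\label{sec:range}

The proof of Theorem~\ref{thm:C} uses two lemmas. The first replaces the Cox sheaf on schemes that are not normal.

\begin{lemma}\label{lem:oneopen}
Let $X$ be a Noetherian scheme and $j\colon U\to X$ an open immersion that is an affine morphism. There are a $\ZZ$-graded quasi-coherent algebra $\cR$ with $\cR_0=\cO_X$ and a vertical section $t\in\Gamma(X,\cR_1)$ with $X_t=U$.
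\end{lemma}
\begin{proof}
Let $\cQ=j_*\cO_U$ and $\cT=\ker(\cO_X\to\cQ)$, and denote images in $\cQ$ by a bar. Choose a coherent ideal $\cJ$ with zero set $X-U$. A power of $\cJ$ kills $\cT$. By the Artin--Rees lemma, after replacing $\cJ$ by a power we have $\cJ\cap\cT=0$.

Since $j$ is affine, $\cJ\cQ=\cQ$. So there is a coherent subsheaf $\cM\subseteq\cQ$ such that $1$ is a section of $\cJ\cM$. The coherent sheaf $\cM/\overline\cJ$ vanishes on $U$, so $\cJ^k\cM\subseteq\overline\cJ$ for some $k\geq1$. It follows that
\[
\overline\cR=\bigoplus_{n>0}\overline\cJ^{\,kn}t^{-n}\ \oplus\ \overline{\cO_X}\ \oplus\ \bigoplus_{n>0}\cM^nt^n
\]
is a subalgebra of $\cQ[t^{\pm1}]$, and that products of sections of opposite nonzero degrees lie in $\overline\cJ$. Killing the nonzero degrees therefore defines an algebra map $\overline\cR\to\cO_X/(\cJ+\cT)$. Set
\[
\cR=\overline\cR\times_{\cO_X/(\cJ+\cT)}\cO_X/\cJ.
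\]
Then $\cR_0=\cO_X/(\cJ\cap\cT)=\cO_X$, and $\cR_n=\overline\cR_n$ for $n\neq0$. The section $t$ is invertible over $U$. It lies in $\cJ\cR_1$, so it vanishes in $\cR(x)$ for $x\notin U$.
\end{proof}

\begin{lemma}\label{lem:noetherian}
Let $\cR$ be a geometric algebra on a variety $X$, and assume that $\Spec_X(\cR)$ is Noetherian. If the generic stalk of $\cR$ has a unit of degree $d$, then for some $n>0$ the sheaf $\cR_{nd}$ is locally generated by a unit of $\cR$. In particular, $\cR_{nd}$ is a line bundle.
\end{lemma}
\begin{proof}
By quasi-compactness, it suffices to find in each stalk $A=\cR_x$ a unit whose degree is a positive multiple of $d$. Suppose that there is none; then $d$ has infinite order. The ring $A$ is Noetherian, so the ideal $\mathfrak a$ generated by $\bigoplus_{n>0}A_{nd}$ has finitely many generators $g_i\in A_{n_id}$, with $0<n_i\leq b$ for some $b$. Since $\cR$ is geometric, each $g_i$ is nilpotent modulo $\fm_xA$. Hence $\mathfrak a^k\subseteq\fm_xA$ for some $k\geq 1$.

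Iterating the equality $A_{nd}=\sum_ig_iA_{(n-n_i)d}$, valid for $n>0$, gives $A_{nd}\subseteq\mathfrak a^k$ for $n\geq kb$. For such $n$ we get $A_{nd}=\fm_xA_{nd}$. The $A_0$-module $A_{nd}$ is finitely generated, because the ideal it generates is. So $A_{nd}=0$ by Nakayama's lemma. This is impossible, since its localization at the generic point contains a unit.
\end{proof}

Applied to $\hcS$, the lemma shows that $\hS$ can be Noetherian only if $X$ is $\QQ$-factorial.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
(1) Suppose that $X$ has a graded presentation. Then $Y$ is separated. For affine open sets $U,U'\subseteq X$, the intersection $\pi^{-1}(U)\cap\pi^{-1}(U')$ is therefore affine, and so is $U\cap U'$ by Lemma~\ref{lem:affine}.

Conversely, suppose that $X$ has affine diagonal. There is an affine morphism from $X$ to a scheme $X_0$ of finite type over $\ZZ$ with affine diagonal \cite[Theorem C.9]{TT90}. Apply Lemma~\ref{lem:oneopen} to each member of an affine open cover $U_1,\dots,U_r$ of $X_0$. Tensor the resulting algebras together and pull them back to $X$. This gives a $\ZZ^r$-graded algebra $\cR$ with $\cR_0=\cO_X$, and vertical sections $t_i$ such that $X_{t_i}$ is the preimage of $U_i$. These preimages are affine and cover $X$. Now apply Lemma~\ref{lem:presentation} and Proposition~\ref{prop:criterion} to the algebra $\hcR$ of Proposition~\ref{prop:hat}.

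(2) Assume (a). Choose sections $f_1,\dots,f_r$ of line bundles $L_1,\dots,L_r$ whose nonvanishing loci form an affine cover. The algebra $\cR=\bigoplus_{a\in\ZZ^r}L_1^{a_1}\otimes\dots\otimes L_r^{a_r}$ is locally a Laurent polynomial algebra over $\cO_X$. It is thus geometric, and its homogeneous ideals are extended. Lemma~\ref{lem:presentation} gives (d). Each ring $R[f_i^{-1}]$ is finitely generated, so we may replace $R$ by a finitely generated graded subalgebra that contains the $f_i$ and has the same localizations at them. This gives (b), which implies (c).

Now assume (c) or (d). In case (d), every homogeneous ideal of $R$ cuts out a union of fibers in $Y$, so the Nullstellensatz holds. In both cases $\cR$ is then geometric, by Proposition~\ref{prop:criterion}. Given $x\in X$, choose a homogeneous $f\in B$, of degree $d$, that is nonzero at some point over $x$. Then $x\in X_f$ and $\pi^{-1}(X_f)=\Spec(R[f^{-1}])$, so $X_f$ is affine. To prove (a), it suffices to find $n>0$ such that $\cR_{nd}$ is locally generated by a unit, for then $X_f$ is the nonvanishing locus of the section $f^n$ of this line bundle.

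In case (c), this is Lemma~\ref{lem:noetherian}. In case (d), the ideal $f\cR$ is generated by its degree zero part $f\cR_{-d}$. So in each stalk $f=cf$ for some $c\in\cR_{-d}\cR_d\subseteq\cO_X$. Since $f$ is a unit at the generic point and $X$ is integral, $c=1$. As the stalks of $\cO_X$ are local, each stalk of $\cR$ then has a unit of degree $d$.

(3) Let $\check{\cS}\subseteq\cS$ be the subalgebra of $\QQ$-Cartier degrees. It is geometric, since locally a power of each homogeneous section is a regular function times a homogeneous unit. If $X$ is divisorial, Lemma~\ref{lem:presentation} applies to $\check{\cS}$ and identifies its irrelevant ideal with $B\cap\check S$. The correspondence then follows from Proposition~\ref{prop:criterion}. Conversely, if the correspondence holds, then some ideal in $\check B$ defines the empty set. So the sets $X_f$ with $f\in\check B$ homogeneous cover $X$. Each nonempty one is affine and is the complement of an effective $\QQ$-Cartier divisor, so $X$ is divisorial.
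\end{proof}

\section{Geometric quotients across the GKZ fan}\label{sec:GKZ}

Let $A$ be a finitely generated $\CC$-domain graded by a finitely generated abelian group $\Lambda$, such as the Cox ring of a toric variety or of a Mori dream space. Let $G=\Spec(\CC[\Lambda])$. Each cone $\Gamma$ of the GIT fan determines a semistable locus $Y_\Gamma\subseteq\Spec(A)$ with a good quotient $\pi_\Gamma\colon Y_\Gamma\to X_\Gamma$, and $Y_\Gamma\subseteq Y_{\Gamma'}$ for every face $\Gamma'$ of $\Gamma$ \cite[Section 3.1]{ADHL15}. For a polynomial ring, this is the GKZ fan. Set $\cR_\Gamma=\pi_{\Gamma*}\cO_{Y_\Gamma}$ and $\hY_\Gamma=\Spec_{X_\Gamma}(\hcR_\Gamma)$.

\begin{cor}\label{cor:GKZ}
Each $\hY_\Gamma$ is a quasi-affine $G$-scheme with geometric quotient $X_\Gamma$, and it gives a graded presentation of $X_\Gamma$ satisfying the Nullstellensatz. It equals $Y_\Gamma$ whenever $\pi_\Gamma$ is a geometric quotient. The factorization $Y_\Gamma\to\hY_\Gamma\to X_\Gamma$ is $G$-equivariant and functorial for passage to faces.
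\end{cor}
\begin{proof}
Let $\theta\in\Lambda$ lie over the relative interior of $\Gamma$. By the construction of the quotient, $X_\Gamma$ has a finite affine cover whose preimages are the sets $\Spec(A[f^{-1}])$ for certain $f\in A_{n\theta}$ with $n>0$. These $f$ are vertical, so the first claim follows from Lemma~\ref{lem:presentation} and Propositions~\ref{prop:criterion} and~\ref{prop:hat}.

If $\pi_\Gamma$ is a geometric quotient, a homogeneous local section $f$ vanishes either everywhere or nowhere on each closed fiber. The locally closed set $(Y_\Gamma)_f-\pi_\Gamma^{-1}((X_\Gamma)_f)$ then has no closed points, so it is empty and $f$ is vertical.

Finally, the inclusion $Y_\Gamma\subseteq Y_{\Gamma'}$ maps fibers into fibers, so vertical sections restrict to vertical sections. This defines equivariant maps $\hY_\Gamma\to\hY_{\Gamma'}$ over $X_\Gamma\to X_{\Gamma'}$ that are compatible with composition.
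\end{proof}

\begin{remark}
The stacks $[\hY_\Gamma/G]$ form a diagram whose transition maps are all representable. On the walls they need not be Deligne--Mumford or of finite type, so the corollary complements \cite[Theorem C]{BEF26} and does not contain it. For universal maps to Deligne--Mumford stacks, see Landi \cite{Lan26}.
\end{remark}

\end{document}
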